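\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\G{{\mathcal G}}
\def\g{{\mathfrak g}}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\gc{{\bf GC}}
\def\SL{{\rm SL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Few Galois orbits of characters of each degree]{Finite groups with few Galois orbits of irreducible characters of each degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite solvable group with one Galois orbit of irreducible characters in each non-linear degree has derived length at most $3$. We show that no bound survives when two orbits are allowed, and we classify the groups of odd order with at most two orbits in each degree. Those of large derived length are modelled on the norm one group of the $p$-adic quaternions, where $p$ and $(p+1)/2$ are both prime. For an arbitrary bound on the number of orbits, we prove that the $p$-adic quaternions account for all infinite non-abelian profinite examples of finite rank, and we construct finite examples of unbounded rank.
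\end{abstract}

\maketitle

\section{Introduction}

Berkovich, Chillag and Herzog \cite{BCH} determined the finite groups in which no non-linear character degree is repeated. Moret\'o \cite{M} and Craven \cite{Cr} later proved that the order of a finite group is bounded in terms of the largest multiplicity of its character degrees. Many repetitions, however, have an obvious cause: the Galois group $\G$ of the maximal cyclotomic extension of $\Q$ acts on $\irr G$ and preserves degrees. It is therefore natural to count Galois orbits rather than characters.

We write $G\in\gc_k$ if, for every $d\geq 1$, the irreducible characters of $G$ of degree $d$ fall into at most $k$ Galois orbits. We write $G\in\gc_k^*$ if this holds for every $d>1$. For profinite groups we use the same notation, with continuous characters.

Dolfi, Navarro and Tiep \cite{DNT} classified the finite groups whose non-principal characters of equal degree are Galois conjugate, and Dolfi and Yadav \cite{DY} classified the larger class $\gc_1^*$. Every solvable group in these lists has derived length at most $3$. Together with the theorem of Moret\'o and Craven, this suggests that the derived length of a solvable $\gc_k$-group should be bounded in terms of $k$. This fails already for $k=2$, and for groups of odd order we can say exactly how. Below, $\gamma_i(P)$ is the $i$-th term of the lower central series of $P$.

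\begin{thmA}
Let $G\neq1$ be a finite group of odd order. Then $G\in\gc_2$ if and only if $G=G'\rtimes Q$, with $Q$ of prime order $q$, and one of the following holds, where $p$ and $s$ denote primes.
\begin{description}
\item[(a)] $G'=1$.
\item[(b)] $G$ is a Frobenius group with kernel $G'$. Either $G'$ is cyclic of order $p$ or $p^2$, or $G'$ is elementary abelian of order $p^r$ and $q=(p^r-1)/(p-1)$.
\item[(c)] $G=B\rtimes(A\rtimes Q)$, where $B$ is the additive group of $\F_{s^q}$, $s\neq q$, and $A\rtimes Q$ is a Frobenius group with cyclic kernel $A$ of order $p$ or $p^2$. The group $A$ acts on $B$ by multiplications and $Q$ acts as the Galois group. With $m=(s^q-1)/(s-1)$, either
\begin{description}
\item[(c1)] $A$ acts faithfully, and $m/|A|\in\{1,2q+1\}$ or $m/|A|=q=3$; or
\item[(c2)] $|A|=p^2$ and $|\cent AB|=m=p$.
\end{description}
\item[(d)] $p=2q-1$, the group $P=G'$ is a $p$-group with $|P:P'|=p^2$, $Q$ acts non-trivially on $P/P'$, and
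\begin{equation}\tag{$*$}
\gamma_3(P)=\gen{x^p,\ [P',x],\ \gamma_4(P)}\quad\text{for every }x\in P\setminus P'.
\end{equation}
\end{description}
\end{thmA}

The groups of types (a)--(c) have derived length at most $3$. Type (d) is of a different nature. Let $D_p$ be the quaternion division algebra over the $p$-adic field $\Q_p$, let $\SL_1(D_p)$ be its group of elements of reduced norm $1$, and put $\Gamma_p=\SL_1(D_p)/\{\pm1\}$.

\begin{corB}
Let $G$ be an infinite profinite group all of whose finite quotients have odd order. Then $G\in\gc_2$ if and only if $G\cong\Gamma_p$ for a prime $p\geq5$ such that $(p+1)/2$ is prime. In particular, there are groups of order $3\cdot5^a$ and of arbitrarily large derived length with at most two Galois orbits of irreducible characters of each degree.
\end{corB}

The quaternions keep this role for every $k$. Recall that a profinite group has \emph{finite rank} if its closed subgroups can be generated by a bounded number of elements.

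\begin{thmC}
Let $G$ be an infinite non-abelian profinite group of finite rank. Then $G\in\gc_k^*$ for some $k$ if and only if $G$ has an open subgroup $U_1\times\dots\times U_t$, where $U_i$ is isomorphic to an open subgroup of $\SL_1(D_{p_i})$ and $p_1,\dots,p_t$ are distinct primes.
\end{thmC}

Among finite groups there is a second source of examples, in which the prime grows with the group.

\begin{thmD}
For every $n\geq1$ there is a Frobenius group of odd order in $\gc_4^*$ whose kernel has derived length greater than $\log_2n$ and contains an elementary abelian subgroup of rank $n$.
\end{thmD}

The groups used here have appeared before in other problems. The character degrees of $\SL_1(D_p)$ are known (see \cite{AKOV}); what matters for us is the Galois action. Groups of units of $p$-adic division algebras occur in the work of Jaikin-Zapirain and Tent \cite{JT} on $2$-groups with few real characters. Barnea, Camina, Ershov and Lewis \cite{BCEL} showed that the quaternions give the only non-solvable pro-$p$ groups covered by the conjugates of finitely many procyclic subgroups. The ``only if'' part of Theorem~C rests on the same geometric fact as their result, namely that there are finitely many orbits on the lines of the Lie algebra. The kernels in Theorem~D come from the truncated Witt algebras that Kov\'acs and Leedham-Green \cite{KL} used to construct $p$-groups with few conjugacy classes.

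Two problems remain open. We do not classify the $\gc_2$-groups of even order. We were also unable to remove the hypothesis of finite rank from Theorem~C, even for pro-$p$ groups. The proof of Theorem~A uses the Odd Order Theorem, but not the Classification of Finite Simple Groups.

\section{Preliminaries}

Groups are finite unless they are called profinite. Our notation for characters is that of \cite{I}. An \emph{orbit of degree $d$} of $G$ is a Galois orbit of irreducible characters of degree $d$. A \emph{line} is a subgroup of prime order of an elementary abelian group. The classes $\gc_k$ and $\gc_k^*$ are closed under taking quotients.

\begin{lem}\label{basic}
Let $G$ be a group and $N$ a normal subgroup of $G$.
\begin{description}
\item[(a)] The number of Galois orbits on $\irr G$ is the number of conjugacy classes of cyclic subgroups of $G$.
\item[(b)] If two Galois conjugate characters in $\irr G$ lie over $\theta,\theta'\in\irr N$, then $\theta$ and $\theta'$ are conjugate under $G\times\G$. In particular, if $G\in\gc_2$ and $N$ is elementary abelian, then the number of $G$-orbits on the lines of $\irr N$ is at most twice the number of divisors of $|G:N|$.
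\item[(c)] Suppose that $G=N\rtimes K$ with $N$ abelian. The irreducible characters of $G$ are the characters $\chi_{\lambda,\beta}=(\lambda\beta)^G$, where $\lambda\in\irr N$ is extended trivially to its stabilizer $K_\lambda$ and $\beta\in\irr{K_\lambda}$. Two of them are Galois conjugate if and only if the pairs $(\lambda,\beta)$ are conjugate under $K\times\G$.
\item[(d)] Suppose that $G=N\rtimes Q$, where $|Q|=q$ is a prime not dividing $|N|$, and let $\theta\in\irr N$. Over the $(Q\times\G)$-orbit of $\theta$ there lie exactly two orbits, both of degree $\theta(1)$, if $\theta$ is $Q$-invariant. Otherwise there lies exactly one, of degree $q\theta(1)$.
\item[(e)] Suppose that $G$ is a $p$-group with $|G'|=p$. Its non-linear irreducible characters have degree $|G:\zent G|^{1/2}$. They correspond bijectively to the characters in $\irr{\zent G}$ that are non-trivial on $G'$, compatibly with automorphisms and with $\G$. If $\zent G$ is not cyclic, they form at least $p$ orbits.
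\end{description}
\end{lem}

\begin{proof}
Part (a) is \cite[\S13.1]{S1}. Parts (b) and (c) follow from Clifford theory, together with It\^o's theorem \cite[6.15]{I}.

In (d), let $\theta$ be invariant. It has a unique extension $\hat\theta$ with determinantal order prime to $q$ \cite[6.28]{I}, and $\theta\mapsto\hat\theta$ commutes with $\G$. The other extensions are the $\hat\theta\beta$ with $1\neq\beta\in\irr Q$. They are permuted transitively by the Galois automorphisms that fix the $|N|$-th roots of unity. If $\theta$ is not invariant, then $\theta^G$ is irreducible.

In (e), the non-linear characters are fully ramified over $\zent G$ (see \cite[2.31]{I}), which gives the bijection. If $\zent G$ is not cyclic, it has a subgroup $C_p\times C_p$ containing $G'$. The characters of this subgroup that are non-trivial on $G'$ form $p$ orbits, and all of them extend to $\zent G$.
\end{proof}

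\begin{lem}\label{CW}
Let $N$ be an $s$-group of class $2$, where $s$ is an odd prime. Suppose that $N/N'$ and $N'$ are elementary abelian of the same odd rank $r\geq3$. Then $N'$ has a subgroup $H$ of index $s$ such that $\zent{N/H}$ is not cyclic.
\end{lem}

\begin{proof}
The map $x\mapsto x^s$ induces a linear map $\pi\colon N/N'\to N'$. Each linear form $\lambda$ on $N'$ gives an alternating form $\lambda([x,y])$ on $N/N'$, whose radical has odd dimension. Let $v(\lambda)$ be the vector of signed principal Pfaffians of order $r-1$ of this form. It spans the radical when the radical has dimension $1$.

The polynomial $\lambda(\pi v(\lambda))$ is homogeneous of degree $(r+1)/2<r$ in $r$ variables. By the Chevalley--Warning theorem it vanishes at some $\lambda\neq0$. Put $H=\ker\lambda$. If the radical has dimension $1$, then $\zent{N/H}\cong C_s\times C_s$. Otherwise $\zent{N/H}$ has an elementary abelian quotient of rank at least $3$.
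\end{proof}

\begin{lem}\label{open}
Let $G$ be a profinite group.
\begin{description}
\item[(a)] An open subgroup of $G$ lies in some class $\gc_k$ if and only if $G$ lies in some class $\gc_{k'}$.
\item[(b)] If $G$ is non-abelian and $G\in\gc_k^*$, then every open subgroup of $G$ has finite abelianization. In particular, $G\in\gc_{k'}$ for some $k'$.
\end{description}
\end{lem}

\begin{proof}
(a) We may assume that the subgroup $H$ is normal, of index $n$ say. If $\chi\in\irr G$ lies over $\theta\in\irr H$, then $\chi(1)/\theta(1)\in\{1,\dots,n\}$. Each orbit of $G$ lies over at most $n$ orbits of $H$, and each orbit of $H$ lies under at most $n$ orbits of $G$. So the two bounds differ by a factor of at most $n^2$.

(b) Galois orbits are finite, so $G$ has finitely many irreducible characters of each degree $d>1$. Let $\chi\in\irr G$ be non-linear. The linear characters act on $\irr G$ by multiplication, and those fixing $\chi$ are constituents of $\chi\overline\chi$. Hence there are finitely many linear characters. Finally, each linear character of an open subgroup $H$ lies under a character of $G$ of degree at most $|G:H|$.
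\end{proof}

\section{Quaternionic groups}

In this section $p\geq5$ is a prime and $P$ is a $p$-group. We write $P_i=\gamma_i(P)$ and $V_i=P_i/P_{i+1}$. The $V_i$ are written additively, and commutation induces brackets $V_i\times V_j\to V_{i+j}$.

\begin{lem}\label{power}
Suppose that $P^p\leq P_3$. Then $P_i^p\leq P_{i+2}$ for all $i$. The map $x\mapsto x^p$ induces linear maps $\pi\colon V_i\to V_{i+2}$, and $[\pi u,w]=\pi[u,w]$ for all $u\in V_i$ and $w\in V_j$.
\end{lem}

\begin{proof}
As $V_1$ has exponent dividing $p$, so does every $V_i$. Assume that $P_i^p\leq P_{i+2}$, and work modulo $P_{i+3}$. Then $P_{i+1}$ is abelian and is generated by the commutators $[x,y]$ with $x\in P_i$ and $y\in P$. Both $x^p$ and $[x,y,x]$ are central, and $[x,y,x]^p=1$. So
$$1=[x^p,y]=[x,y]^p[x,y,x]^{\binom p2}=[x,y]^p,$$
and $P_{i+1}^p\leq P_{i+3}$.

We now use the Hall--Petrescu formula \cite[III.9.4]{H}. For $x,y\in P_i$ it gives $(xy)^p\equiv x^py^p$ modulo $P_{2i}^pP_{pi}\leq P_{i+3}$. For $x\in P_i$ and $y\in P_j$, applied to $x$ and $[x,y]$, it gives $[x^p,y]\equiv[x,y]^p$ modulo $P_{2i+j}^pP_{pi+j}\leq P_{i+j+3}$.
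\end{proof}

\begin{defi}
We call $P$ \emph{quaternionic} if $P/P'\cong C_p\times C_p$, some automorphism of $P$ of order prime to $p$ acts irreducibly on $P/P'$, and condition $(*)$ holds.
\end{defi}

Condition $(*)$ implies that $P^p\leq P_3$, so Lemma~\ref{power} applies to quaternionic groups.

\begin{lem}\label{layers}
Let $P$ be quaternionic of class $n$.
\begin{description}
\item[(a)] We have $\pi V_i=V_{i+2}$ for all $i$. For $i\leq n$, the group $V_i$ has order $p^2$ if $i$ is odd and order $p$ if $i$ is even.
\item[(b)] Let $0\neq u\in V_i$. Then $V_{i+j}=[u,V_j]$ if $j$ is odd, and $V_{i+j}=[u,V_j]+\F_p\pi^{j/2}u$ if $j$ is even.
\item[(c)] Let $x\in P_i\setminus P_{i+1}$. Every element of $xP_{i+1}$ is conjugate to some $x^a$ with $a\equiv1\pmod p$.
\end{description}
\end{lem}

\begin{proof}
(a) We have $|V_2|\leq p$. As $V_3$ is a quotient of $V_2\otimes V_1$, it is either zero or an irreducible module of order $p^2$ for the given automorphism. In the second case $(*)$ shows that $\pi\colon V_1\to V_3$ is non-zero, hence bijective. By induction,
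$$V_{i+2}=[V_{i+1},V_1]=[\pi V_{i-1},V_1]=\pi V_i\qquad(i\geq2).$$
So every $V_i$ is a quotient of one of the irreducible modules $V_1$, $V_2$.

(b) Applying powers of $\pi$, we reduce to $i,j\in\{1,2\}$. The case $(i,j)=(1,2)$ is $(*)$, and the case $(2,2)$ follows from (a). The other two cases are clear.

(c) Let $y\in xP_{i+j}$ with $j\geq1$. By (b), there are $g\in P_j$ and $a\equiv1\pmod p$ with $y\in(x^a)^gP_{i+j+1}$. Replace $x$ by $(x^a)^g$ and repeat.
\end{proof}

\begin{thm}\label{chars}
Let $P$ be quaternionic of class $n$, and let $1\neq\lambda\in\irr{P_n}$. The irreducible characters of $P$ lying over $\lambda$ are Galois conjugate and have degree $p^{\lfloor n/2\rfloor}$. Their number is a power of $p$.
\end{thm}

\begin{proof}
By Lemma~\ref{layers}(c), the conjugacy classes of non-trivial cyclic subgroups of $P$ correspond bijectively to the lines of $V_1,\dots,V_n$. Apply Lemma~\ref{basic}(a) to $P$ and to $P/P_n$. The number of orbits of $P$ that are non-trivial on $P_n$ is then the number of lines of $V_n$. This is also the number of Galois orbits on $\irr{P_n}\setminus\{1\}$. So the characters over $\lambda$ are Galois conjugate.

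Put $e=\lceil n/2\rceil-1$. The exponent of $P$ divides $p^{e+1}$. Hence the characters over $\lambda$ are permuted transitively by the cyclic group $\mathcal H={\rm Gal}(\Q(\zeta_{p^{e+1}})|\Q(\zeta_p))$ of order $p^e$. We claim that this action is regular. If so, their common degree $d$ satisfies
$$p^ed^2=|P:P_n|=p^{\,n-1+\lfloor n/2\rfloor},$$
which gives $d=p^{\lfloor n/2\rfloor}$.

To prove the claim we may assume that $e\geq1$. Let bars denote images in $P/\ker\lambda$. We choose an element $x\in P_i\setminus P_{i+1}$, with $i\in\{1,2\}$, as follows.

If $n$ is odd, take $i=1$ and choose $x$ with $[x,P_{n-1}]=\ker\lambda$. This is possible because bracketing with a generator of $V_{n-1}$ is a bijection $V_1\to V_n$. By Lemma~\ref{layers}(b), the element $z=x^{p^e}$ lies in $P_n\setminus\ker\lambda$. If $n$ is even, take $i=2$ and any $x$. Then $z=x^{p^e}$ generates $P_n$.

In both cases $\bar x$ has order $p^{e+1}$ and is centralized by $\gen{\bar x}\bar P_{n-1}$. This subgroup has order $p^{e+2}$ if $n$ is odd and $p^{e+3}$ if $n$ is even. That is, its order is $p^e|\bar P:\bar P_{i+1}|$. So each class contained in $\bar x\bar P_{i+1}$ that is represented by a generator of $\gen{\bar x}$ has at most $|\bar P_{i+1}|/p^e$ elements. By Lemma~\ref{layers}(c), the coset is covered by the classes of the $p^e$ elements $\bar x^a$ with $a\equiv1\pmod p$. These elements are therefore pairwise non-conjugate.

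In particular, $\bar x$ is not conjugate to $\bar x^{1+p^e}=\bar x\bar z$. Choose $\chi\in\irr{\bar P}$ with $\chi(\bar x)\neq\chi(\bar x\bar z)$. Then $\chi$ lies over a Galois conjugate of $\lambda$. It is moved by the automorphism $\zeta\mapsto\zeta^{1+p^e}$, which generates the unique subgroup of order $p$ of $\mathcal H$. The claim follows.
\end{proof}

\begin{pro}\label{typed}
Let $G=P\rtimes Q$ be as in Theorem~A(d), and let $n$ be the class of $P$. Then $G$ has exactly two orbits of each of the degrees
$$p^j\quad(0\leq 2j\leq n),\qquad qp^j\quad(1\leq2j+1\leq n),$$
and it has no other irreducible characters. In particular, $G\in\gc_2$.
\end{pro}

\begin{proof}
Since $q$ is odd and divides $p+1$, it does not divide $p-1$. So $Q$ acts irreducibly on $V_1$, and $P$ is quaternionic, as are its quotients $P/P_{i+1}$. We apply Theorem~\ref{chars} to these quotients and then use Lemma~\ref{basic}(d).

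The principal character of $P$ gives two orbits of degree $1$.

Let $i=2j\leq n$. Then $Q$ centralizes $V_i$. The number of characters of $P/P_{i+1}$ over a given $1\neq\lambda\in\irr{V_i}$ is a power of $p$, so $Q$ fixes one of them. They are Galois conjugate, so $Q$ fixes all of them. We obtain two orbits of $G$ of degree $p^j$.

Let $i=2j+1\leq n$. Then $Q$ permutes the $p+1=2q$ lines of $\irr{V_i}$ in two regular orbits, and each line supports one orbit of $P$. We obtain two orbits of $G$ of degree $qp^j$.
\end{proof}

We now describe the examples, recalling the standard facts from \cite{R}. Let $\mathcal O$ be the ring of integers of the unramified quadratic extension of $\Q_p$, with conjugation $a\mapsto\bar a$. The maximal order of $D_p$ is $\Delta=\mathcal O\oplus\mathcal O\Pi$, where $\Pi^2=p$ and $\Pi a=\bar a\Pi$. Put $S_i=\SL_1(D_p)\cap(1+\Pi^i\Delta)$ and $S=S_1$. Then $\SL_1(D_p)=S\rtimes T$, where $T$ is the group of $(p+1)$-th roots of unity in $\mathcal O$.

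The map $1+a\Pi^i\mapsto a$ identifies $S_i/S_{i+1}$ with $\F_{p^2}$ for odd $i$, and with the elements of trace zero in $\F_{p^2}$ for even $i$. On these quotients, group commutators are induced by ring commutators. As $p\geq5$, the $p$-th power map is induced by multiplication by $p$.

\begin{pro}\label{gamma}
For every $n\geq1$, the group $S/S_{n+1}$ is quaternionic of class $n$, and its derived length tends to infinity with $n$. If $(p+1)/2$ is prime, then $\Gamma_p\in\gc_2$.
\end{pro}

\begin{proof}
Let $\iota\in\mathcal O$ be a unit with $\bar\iota=-\iota$. In $\Delta$ we have
$$[a\Pi,b\Pi]=(a\bar b-\bar ab)p,\qquad[\iota p,a\Pi]=2\iota a\,p\Pi .$$
It follows that $S_i=\gamma_i(S)$. It also follows that $(*)$ holds, because $a$ and $2\iota a$ are independent over $\F_p$ when $a$ is a unit. A generator $t$ of $T$ acts on $S/S_2$ as multiplication by $t^2\notin\F_p$, hence irreducibly. So $S/S_{n+1}$ is quaternionic.

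By Lemma~\ref{layers}(b) we have $[V_i,V_{i+1}]=V_{2i+1}$, so $[S_i,S_i]\geq S_{2i+1}$. Thus every term of the derived series of $S$ is open, and the derived lengths are unbounded. Finally, $\Gamma_p=S\rtimes(T/\{\pm1\})$. If $q=(p+1)/2$ is prime, then every $\Gamma_p/S_{n+1}$ is of type (d), and Proposition~\ref{typed} applies.
\end{proof}

\section{$\gc_2$-groups of odd order}

All groups in this section have odd order, and so are solvable. If $1\neq G\in\gc_2$, then $G/G'$ has at most two cyclic subgroups, so its order is a prime $q$.

\begin{lem}\label{top}
Let $G\in\gc_2$ be non-abelian. Then $G/G''$ is a Frobenius group whose kernel $A=G'/G''$ is a $p$-group, and one of the following holds.
\begin{description}
\item[(i)] $A$ is cyclic of order $p$ or $p^2$.
\item[(ii)] $A$ is minimal normal of order $p^r$, where $r\geq3$ is odd and $q=(p^r-1)/(p-1)$.
\item[(iii)] $A$ is minimal normal of order $p^2$, and $p=2q-1$.
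\end{description}
Conversely, the groups in Theorem~A(b) belong to $\gc_2$.
\end{lem}

\begin{proof}
As $Q=G/G'$ is cyclic, $A=[A,Q]$. So $q$ does not divide $|A|$, and $G/G''$ is a Frobenius group. Its non-linear orbits have degree $q$, and they correspond to the $Q$-orbits on the non-trivial cyclic subgroups of $\irr A$. This gives the converse. It also shows that $A$ has exponent $p$ or $p^2$, for some prime $p$.

If the exponent is $p^2$, then $Q$ is transitive on the cyclic subgroups of order $p^2$. Their number is divisible by $p$ unless $A$ is cyclic, so (i) holds.

Suppose that $A$ is elementary abelian of rank $r\geq2$. A non-trivial decomposition of the $Q$-module $\irr A$ would give at least three orbits on lines. So $A$ is irreducible and $(p^r-1)/(p-1)\in\{q,2q\}$. In the first case $r$ is odd. In the second case $r$ is even and $(p+1)/2$ divides $q$, which forces $r=2$.
\end{proof}

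\begin{pro}\label{pgroup}
Let $G\in\gc_2$, and suppose that $P=G'$ is a non-trivial $p$-group. Then $G$ is of type (b) or (d).
\end{pro}

\begin{proof}
Write $G=P\rtimes Q$. In case (i) of Lemma~\ref{top}, the group $P$ is cyclic and $G$ is of type (b).

In case (ii) we show that $P'=1$. If not, we may assume that $P'$ is minimal normal in $G$. Then $P'$ is central in $P$ and is a quotient of $\Lambda^2A$. The order of $p$ modulo $q$ is the odd number $r$, so $q$ divides no sum $p^i+p^j$. Hence $Q$ acts non-trivially on $P'$, and $|P'|=p^r$. By Lemmas~\ref{CW} and~\ref{basic}(e), there is a subgroup $H$ of index $p$ in $P'$ such that $P/H$ has at least $p$ non-linear orbits of the same degree. As $Q$ does not normalize $H$, they induce to $p\geq3$ distinct orbits of $G$ of the same degree. This is a contradiction.

In case (iii) we have $p\geq5$, and we use the notation of Section~3. We must prove $(*)$. The $p$-th power map induces a $Q$-homomorphism $V_1\to V_2$. It is zero, because $V_1$ is irreducible and $|V_2|\leq p$. So $P^p\leq P_3$, and we may assume that $V_3\neq0$. Then $V_3$ is irreducible of order $p^2$. For $x\in P\setminus P'$, the subgroup $H=[P',x]P_4$ has index $p$ in $P_3$.

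Suppose that $x^p\in H$. The group $P/H$ has order $p^4$ and class $3$. By Lemma~\ref{power}, its maximal subgroup $\gen xP'/H$ is elementary abelian. So $P/H$ has $p(p-1)$ irreducible characters that are non-trivial on $P_3$. They have degree $p$ and take values in $\Q(\zeta_p)$, so they form at least $p$ orbits. As $Q$ does not normalize $H$, we get the same contradiction as before. Hence $x^p\notin H$, and $(*)$ holds.
\end{proof}

It remains to deal with the groups whose derived subgroup is not a $p$-group.

\begin{lem}\label{fixed}
Let $G=N\rtimes K$, where $N$ is abelian and $K=A\rtimes Q$ is a Frobenius group with $|Q|=q$. Let $F$ be the group of $Q$-invariant characters in $\irr N$. For $\lambda\in F$ and $\beta\in\irr Q$, view $\beta$ as a character of $K_\lambda=A_\lambda Q$. Then $\chi_{\lambda,\beta}$ has degree $|A:A_\lambda|$. Two such characters are Galois conjugate if and only if the pairs $(\lambda,\beta)$ generate the same subgroup of $F\times\irr Q$.
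\end{lem}

\begin{proof}
Suppose that $\lambda$ and $\lambda^g$ both lie in $F$, with $g\in K$. Then $Q$ and $Q^g$ are Sylow subgroups of $K_{\lambda^g}$. Since $Q$ is self-normalizing in $K$, we get $g\in QK_{\lambda^g}$, and so $\lambda^g=\lambda$. Now apply Lemma~\ref{basic}(c).
\end{proof}

\begin{pro}\label{second}
Let $G=B\rtimes K$, where $K=P\rtimes Q$ is of type (b) or (d), with $P=K'$ a $p$-group. Suppose that $B$ is a minimal normal $s$-subgroup of $G$, that $s\neq p$, and that $[B,P]\neq1$. Then $G\in\gc_2$ if and only if $G$ is of type (c).
\end{pro}

\begin{proof}
Put $V=\irr B$. In Steps 1--3 we assume that $P$ acts faithfully. Steps 1 and 2 also exclude every non-cyclic $P$ in general: in that case $P/P'$ is irreducible, so $\cent PB\leq P'$, and we can pass to $G/\cent PB$.

\smallskip
\emph{Step 1. If $P$ is non-abelian, then $G\notin\gc_2$.}
Here $P$ is quaternionic of class $n\geq2$, and $P_n$ has no non-zero fixed point on $V$. Let $E$ be the endomorphism field of an irreducible $P$-submodule of $V$. It contains a primitive $p$-th root of unity, so $|E|\geq2p+1\geq11$. Write $|V|=|E|^t$ and $j=\lfloor n/2\rfloor$.

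By Theorem~\ref{chars}, we have $t\geq p^j$. If $n$ is odd, then $t\geq qp^j$, because $Q$ fixes no line of $P_n$. The order of $P$ is $p^{3j}$ for even $n$ and $p^{3j+2}$ for odd $n$, and $q^3>p^2$. Therefore $|P|\leq t^3$ and $|K|\leq t^4$. So $K$ has at least $11^{t-1}/t^4$ orbits on the lines of $V$. If $G\in\gc_2$, Lemma~\ref{basic}(b) gives
$$11^{t-1}/t^4\leq4(1+3\log_5t),$$
which is false for $t\geq5$.

\smallskip
\emph{Step 2. If $P$ is elementary abelian of rank $r\geq2$, then $G\notin\gc_2$.}
By Clifford's theorem $V=W_1\oplus\dots\oplus W_q$, where the $W_i$ are the homogeneous components for $P$ and are permuted regularly by $Q$. The subgroups $\cent P{W_i}$ have index $p$ and are pairwise distinct. Suppose that $G\in\gc_2$.

A non-zero $\lambda\in W_1$ has stabilizer $\cent P{W_1}$. By Lemma~\ref{basic}(c), each cyclic subgroup of $\irr{\cent P{W_1}}$ gives a different orbit of degree $pq$. This forces $r=2$.

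Put $w=|W_1|$. Then $w-1$ is at least $2p$ and is divisible by $\ell={\rm lcm}(p,s-1)$. The $(w-1)^2$ vectors with non-zero components exactly in $W_1$ and $W_2$ have trivial stabilizer in $K$. Two of them are conjugate under $K\times\F_s^\times$ only if they are conjugate under $P\times\F_s^\times$. The latter group induces a group of order $p\ell$ on $W_1\oplus W_2$, so these vectors give at least two orbits of degree $qp^2$.

Of the $(w-1)^q$ vectors with all components non-zero, at most $p^2(w-1)$ are fixed by a conjugate of $Q$. So one of them has trivial stabilizer, and it gives a third orbit of degree $qp^2$. This is a contradiction.

\smallskip
\emph{Step 3. If $P=A$ is cyclic, then $G\in\gc_2$ if and only if $G$ is of type (c1).}
Put $a=|A|$. Every subgroup of $A$ is normal in $K$, so $A$ acts semiregularly on $V\setminus\{0\}$. By \cite[15.16]{I}, the module $V$ is free over $\F_sQ$.

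By Lemma~\ref{fixed}, the vectors fixed by conjugates of $Q$ give orbits of degree $a$. There are at most two of these exactly when $\dim\cent VQ=1$ and $s\neq q$. We may assume this from now on. Then $\dim V=q$, and $V$ has $m=(s^q-1)/(s-1)$ lines.

Exactly $a$ lines are centralized by a conjugate of $Q$. Each $K$-orbit on the remaining lines gives one orbit of degree $qa$. Thus $G\in\gc_2$ if and only if there are at most two $K$-orbits on the remaining lines. In particular, this requires
\begin{equation}\label{m}
m\leq(2q+1)a .
\end{equation}

If the irreducible $A$-submodules of $V$ had dimension $1$, then $2a$ would divide $s-1$. This gives $m>(2a)^2$, contrary to \eqref{m}. So we may assume that $A$ acts irreducibly. Then $B$ and $V$ can be identified with $\F_{s^q}$, with $A$ acting by multiplications and $Q$ as the Galois group. Since $\cent AQ=1$, the group $A$ contains no non-trivial scalar, and so it acts semiregularly on lines.

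The $K$-orbits on lines have length $a$ or $qa$, and those of length $a$ correspond to the $Q$-invariant lines. If $q\nmid s-1$, there is one $Q$-invariant line. The condition then reads $m/a\in\{1,q+1,2q+1\}$, and the value $q+1$ is impossible since $m$ is odd. If $q\mid s-1$, there are $q$ invariant lines, and the condition reads $m/a=q=3$. Since $q$ divides $m$ exactly when it divides $s-1$, these are the conditions in (c1).

\smallskip
\emph{Step 4. Non-faithful actions.}
The only case left is that $P=A$ is cyclic of order $p^2$ and $A_0=\cent AB$ has order $p$. We may assume that $G/A_0$ is of type (c1). The non-zero $Q$-invariant vectors have stabilizer $A_0Q$, and they give two orbits of degree $p$ and one of degree $pq$. A non-zero vector fixed by no conjugate of $Q$ has stabilizer $A_0$, and it gives two more orbits of degree $pq$. So $G\in\gc_2$ if and only if there is no such vector, that is, if and only if $m=p$.
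\end{proof}

\begin{pro}\label{third}
Let $N={\bf O}^p(G')$, and let $C\leq N$ be a minimal normal subgroup of $G$. Suppose that $G/C=B\rtimes(A\rtimes Q)$ is of type (c), with $B=N/C$. Then $G\notin\gc_2$.
\end{pro}

\begin{proof}
Suppose that $G\in\gc_2$. By Lemma~\ref{top}, the group $G'/G''$ is a $p$-group, so $N=G''$. Put $a=|A:\cent AB|$ and $K=A\rtimes Q$. We distinguish three cases.

\smallskip
\emph{Case 1. $N$ is abelian.}
Then $p\nmid|N|$ and $N=[N,A]$. So $\cent NA=1$, and $G=N\rtimes K$ by the Frattini argument. Let $F$ be as in Lemma~\ref{fixed}. By \cite[15.16]{I}, the group $Q$ has non-trivial fixed points on both $\irr B$ and $\irr C$. Either $N$ is an $s$-group, with $s\neq q$, or $N\cong B\times C$. In both cases $|F|$ is not a prime.

By Lemma~\ref{fixed}, each non-trivial cyclic subgroup $\gen\lambda$ of $F$ gives at least two orbits of degree $|A:A_\lambda|$. So distinct subgroups $\gen\lambda$ have distinct stabilizers $A_\lambda<A$. This forces $F$ to be cyclic of order $s^2$ and $|A|=p^2$. Moreover, the subgroup $A_0$ of order $p$ of $A$ fixes some, but not all, of the non-trivial elements of $F$. But $\irr N=\cent{\irr N}{A_0}\times[\irr N,A_0]$ is a $Q$-invariant decomposition, so $F$ lies in one of the two factors. This is a contradiction.

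\smallskip
\emph{Case 2. $N$ is non-abelian and $C$ is not an $s$-group.}
Then $B$ acts faithfully on $C$, and the kernels of the homogeneous components are hyperplanes of $B$. The group $A/\cent AB$ permutes the hyperplanes semiregularly. So there are at least $a$ components, each of order at least $2s+1\geq7$. Hence $\irr C$ has at least $7^{a-1}$ lines.

Since $a\equiv1\pmod{2q}$, we have $2q+1\leq a$. By \eqref{m}, we get $s^q\leq m^{3/2}\leq a^3$. Therefore $|G:C|=s^q|A|q\leq a^6/2$, and $|G:C|$ has at most $6(q+1)\leq3(a+1)$ divisors. Lemma~\ref{basic}(b) gives
$$2\cdot7^{a-1}/a^6\leq6(a+1),$$
so $a<11$. Then $a=7$ and $q=3$, so $s^2+s+1\in\{7,21,49\}$. This is impossible for an odd prime $s$.

\smallskip
\emph{Case 3. $N$ is a non-abelian $s$-group.}
Then $C=N'\leq\zent N$ and $G=N\rtimes K$. Passing to $G/\cent AN$, we may assume that $A$ is faithful on $B$. The module $C$ is a quotient of $\Lambda^2B$. The order of $s$ modulo $p$ is the odd number $q$, so $p$ divides no sum $s^i+s^j$. Hence the irreducible $A$-submodules of $C$ are faithful. They have dimension $q$, and their isomorphism types are $Q$-invariant. So $C$ is a simple module for the crossed product $\F_{s^q}\rtimes Q\cong{\rm M}_q(\F_s)$. Thus $\dim C=q$, and $K$ acts on $\irr C$ as described in Step~3 above.

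We choose $1\neq\lambda\in\irr C$ such that $Z=\zent{N/\ker\lambda}$ is not cyclic and the stabilizer of $\gen\lambda$ in $K$ fixes $\lambda$. If $q\geq5$, take $\lambda$ from Lemma~\ref{CW}. The second requirement then holds because $q\nmid s-1$. If $q=3$, then $C\cong\Lambda^2B$ is dual to $B$ as an $A$-module, and so is not isomorphic to $B$. The $s$-th power map $B\to C$ is therefore zero, and we can take any $Q$-invariant $\lambda\neq1$.

If $\lambda$ has trivial stabilizer in $K$, then Lemma~\ref{basic}(e) gives $s\geq3$ orbits of $G$ of the same degree. So we may assume that $K_\lambda=Q$.

The $Q$-invariant alternating form on $B$ defined by $\lambda$ has a radical of odd dimension. The radical contains the line $\cent BQ$, which is orthogonal to $[B,Q]$. So $Z=\cent ZQ\times[Z,Q]$, where $|\cent ZQ|=s^2$ and $[Z,Q]$ is elementary abelian of even rank $2u$.

Suppose that $\cent ZQ$ is not cyclic. Then the $Q$-invariant characters of $N$ over $\lambda$ lie in $s$ different orbits. Extending them to $NQ$ and inducing, we obtain $s\geq3$ orbits of $G$ of the same degree.

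Suppose that $\cent ZQ$ is cyclic. Then $u\geq1$, and the orbits of $N$ over $\lambda$ correspond to the elements of $\irr{[Z,Q]}$. The group $Q$ has $(s^{2u}-1)/q$ regular orbits on this set, and this number is a positive multiple of $8$. By induction of characters we obtain at least $8$ orbits of $G$ of the same degree. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Groups of type (a) clearly belong to $\gc_2$. So do those of types (b), (c) and (d), by Lemma~\ref{top} and Propositions~\ref{second} and~\ref{typed}.

Conversely, let $G\in\gc_2$ be non-abelian. Let $p$ be the prime in Lemma~\ref{top}, and put $N={\bf O}^p(G')$, so that $N\leq G''$. By Proposition~\ref{pgroup}, the group $G/N=P\rtimes Q$ is of type (b) or (d). We may therefore assume that $N\neq1$.

Let $B=N/M$ be a chief factor of $G$. It is an $s$-group for some $s\neq p$. Since $N\leq G''$, a Sylow $p$-subgroup of $G'/M$ acts non-trivially on $B$. By the Frattini argument, $G/M$ splits over $B$. So $G/M$ is of type (c), by Proposition~\ref{second}. If $M\neq1$, choose a chief factor $M/L$ of $G$. Then Proposition~\ref{third} shows that $G/L\notin\gc_2$. Hence $M=1$.
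\end{proof}

\section{$\gc_k$-groups}

We use the following facts on a uniform pro-$p$ group $U$ (see \cite[Chapters 4 and 9]{DDMS}). It can be identified with a $\Z_p$-Lie lattice $\g$ so that powers are scalar multiples and conjugation is linear. The subgroup $U_n=U^{p^n}$ is $p^n\g$, and its cosets are the additive cosets. For $m\leq n\leq2m$, the group $U_m/U_n$ is the additive group $p^m\g/p^n\g$.

\begin{thm}\label{uniform}
Let $U$ be a uniform pro-$p$ group of dimension $\delta\geq2$. Then $U\in\gc_k$ for some $k$ if and only if its Lie algebra $L=\g\otimes\Q_p$ is isomorphic to $\mathfrak{sl}_1(D_p)$.
\end{thm}

\begin{proof}
Let $X=\g\setminus p\g$, and let $o_j$ be the number of orbits of $U\times\Z_p^\times$ on the image of $X$ in $\g/p^j\g$. The sequence $(o_j)$ is non-decreasing. For $j\leq n$, the group $U/U_n$ has exactly $o_j$ classes of cyclic subgroups of order $p^j$. By Lemma~\ref{basic}(a),
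\begin{equation}\label{count}
U/U_n\ \text{ has exactly }\ 1+o_1+\dots+o_n\ \text{ Galois orbits.}
\end{equation}

The orbits of $U\times\Z_p^\times$ on the compact set $X$ are closed. So $(o_j)$ is bounded if and only if there are finitely many of them, and this holds if and only if they are all open. The orbit of $x$ is a submanifold with tangent space $[L,x]+\Q_px$ (see \cite[Part II, Chapter IV]{S2}). Hence $(o_j)$ is bounded if and only if
\begin{equation}\label{tangent}
L=[L,x]+\Q_px\quad\text{for all }0\neq x\in L .
\end{equation}

Suppose that $U\in\gc_k$. The group $U/U_n$ has at most $1+n\delta/2$ character degrees. By \eqref{count}, the sequence $(o_j)$ is bounded, so \eqref{tangent} holds. This shows that $L$ is simple and that every non-zero element has a centralizer of dimension $1$. Thus $L$ is a form of $\mathfrak{sl}_2$. The split form is excluded, since a nilpotent element $x$ satisfies $x\in[L,x]$. So $L\cong\mathfrak{sl}_1(D_p)$.

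Conversely, let $L\cong\mathfrak{sl}_1(D_p)$. The Killing form $\kappa$ is anisotropic and $[L,x]=x^\perp$, so \eqref{tangent} holds. Say that $\chi\in\irr U$ has \emph{level} $n$ if $n$ is minimal with $U_n\leq\ker\chi$. By \eqref{count}, the number of orbits of level $n$ is bounded. It is therefore enough to find $c>0$ such that
$$cp^{n-1}\leq\chi(1)\leq p^{n+1}$$
for every $\chi$ of level $n\geq2$.

Put $m=\lceil n/2\rceil$, and let $\omega\in\irr{U_m/U_n}$ lie under $\chi$. Then $\omega$ has order $p^{n-m}$, so it is given by some $\xi\in\g^*\setminus p\g^*$, taken modulo $p^{n-m}\g^*$. The form $\kappa$ identifies $L^*$ with $L$. So $U\times\Z_p^\times$ has finitely many orbits on $\g^*\setminus p\g^*$, all of them open. Let $c$ be the least of their measures in $\g^*$. The $(U\times\Z_p^\times)$-orbit of $\omega$ has at least $cp^{3(n-m)}$ elements. Hence its $U$-orbit has at least $cp^{2(n-m)}\geq cp^{n-1}$ elements. This gives the lower bound.

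For the upper bound, choose $x\in X$ such that $\xi$ is a multiple of $\kappa(x,\cdot)$. Then $x$ fixes $\omega$. Put $H=\gen xU_m$. As $H/U_m$ is cyclic, all characters in $\irr H$ over $\omega$ are linear. So $\chi(1)\leq|U:H|=p^{2m}\leq p^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Suppose that $G\in\gc_k^*$. A profinite group of finite rank has closed normal subgroups $C\leq N$ such that $C$ is pronilpotent, $N/C$ is solvable and $G/N$ is finite \cite[Theorem 8.4.1]{W}. By Lemma~\ref{open}(b), every open subgroup of $G$ has finite abelianization. So $C$ is open and has only finitely many non-trivial Sylow subgroups.

Each infinite Sylow subgroup of $C$ has an open uniform subgroup \cite[Chapter 4]{DDMS}. The product of these uniform groups is open in $G$. By Lemma~\ref{open}, each factor lies in some class $\gc_{k'}$ and has dimension at least $2$. By Theorem~\ref{uniform}, its Lie algebra is $\mathfrak{sl}_1(D_p)$ for the relevant prime $p$. Analytic groups with isomorphic Lie algebras have isomorphic open subgroups, so $G$ has the required form.

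Conversely, by Lemma~\ref{open}(a) we may assume that $G=U_1\times\dots\times U_t$ with each $U_i$ uniform. By Theorem~\ref{uniform}, we have $U_i\in\gc_{k_i}$ for some $k_i$. The primes are distinct, so the degree of $\chi_1\times\dots\times\chi_t$ determines the degrees of the $\chi_i$. For the same reason $\G$ acts on the factors independently. Hence $G\in\gc_{k_1\cdots k_t}$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
By Dirichlet's theorem there is a prime $p\equiv-1\pmod{4\cdot(2n)!}$. Let $T$ be the group of squares in $\F_p^\times$. Its order $(p-1)/2$ is prime to $(2n)!$. Let $L$ be the Lie algebra over $\F_p$ with basis $e_1,\dots,e_{2n}$ and brackets
$$[e_i,e_j]=(j-i)e_{i+j},$$
where $e_l=0$ for $l>2n$. Its class is less than $p$, so the Lazard correspondence gives a $p$-group $P=\exp L$.

The $i$-th derived algebra of $L$ is spanned by the $e_j$ with $j\geq2^{i+1}-1$. So $P$ has derived length $\lfloor\log_2(2n+1)\rfloor>\log_2n$. The vectors $e_{n+1},\dots,e_{2n}$ span an elementary abelian subgroup of rank $n$. The rule $e_i\mapsto t^ie_i$ defines a fixed-point-free action of $T$ on $P$. Thus $G=P\rtimes T$ is a Frobenius group of odd order.

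By the orbit method \cite{K}, the irreducible characters of $P$ correspond to the coadjoint orbits $\Omega\subseteq L^*$. The character attached to $\Omega$ has degree $|\Omega|^{1/2}$. The correspondence commutes with automorphisms, and $\G$ acts through the scalars $\F_p^\times$. The orbit of $\xi$ has size $p^\rho$, where $\rho$ is the rank of the form $\xi([x,y])$.

Let $\xi\neq0$. Let $l$ be maximal with $\xi(e_l)\neq0$, and put $c=\xi(e_l)$. Both $l$ and $c$ are constant on the orbit of $\xi$. On $e_1,\dots,e_{l-1}$ the form has an anti-triangular matrix with anti-diagonal entries $(l-2i)c$, and the remaining basis vectors lie in its radical. So $\rho=2j$ if $l=2j+1$ or $l=2j+2$.

The element $\exp(ue_i)$ changes $\xi(e_{l-i})$ by $\pm u(l-2i)c$, and it does not change $\xi(e_h)$ for $h>l-i$. Applying such elements for $i=1,2,\dots,l-1$ in turn, we reduce $\xi$ to
$$ce_l^*\quad(l\text{ odd}),\qquad ce_l^*+be_{l/2}^*\quad(l\text{ even},\ b\in\F_p).$$
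There are $p^{l-1}$ forms with given $l$ and $c$. Comparing with the orbit sizes, we see that these representatives lie in different orbits.

The orbits of $G$ of degree $|T|p^j$ correspond to the orbits of $T\times\F_p^\times$ on the representatives with $l=2j+1$ or $l=2j+2$. There is one with $l$ odd, and one with $l$ even and $b=0$. If $b\neq0$, the scalars preserve the ratio $c/b$, and $t\in T$ multiplies it by $t^{\pm(j+1)}$. Since $j+1$ is prime to $|T|$, this gives $|\F_p^\times:T|=2$ further orbits. So $G$ has exactly four orbits of each non-linear degree.
\end{proof}

We finish by identifying the infinite $\gc_2$-groups of odd order.

\begin{proof}[Proof of Corollary~B]
The ``if'' part follows from Proposition~\ref{gamma}. So does the last assertion, on taking $p=5$.

Now let $G\in\gc_2$ be as in the statement. Groups of types (a)--(c) have chief length at most $4$. By Theorem~A, all sufficiently large finite quotients of $G$ are therefore of type (d). So $G=P\rtimes Q$, where $|Q|=q$, $p=2q-1$, and $P$ is an infinite pro-$p$ group whose quotients $P/P_{n+1}$ are quaternionic.

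By Lemma~\ref{layers}(a), we have $[P_2,P_2]\leq P_4=P_2^p$. So the open subgroup $P_2$ is finitely generated and powerful, and $G$ has finite rank. By Theorem~C, the Lie algebra of $G$ is $\mathfrak{sl}_1(D_p)$.

Each $V_i$ is an irreducible $Q$-module. So every non-trivial closed normal subgroup of $G$ contains some $P_i$, and is open. It follows that the adjoint representation embeds $G$ in
$${\rm Aut}(\mathfrak{sl}_1(D_p))=D_p^\times/\Q_p^\times .$$
The reduced norm shows that $\Gamma_p$ is a normal subgroup of index $4$ in this group. Hence $G\leq\Gamma_p$ and $P\leq S$.

Let $v$ be maximal with $P\leq S_v$, and take $x\in P\setminus S_{v+1}$. Then $x^p\notin S_{v+3}$, whereas $x^p\in P_3\leq S_{3v}$. So $v=1$. The image of $P$ in $S/S_2$ is thus a non-zero subgroup invariant under $Q$, and $Q$ acts irreducibly on $S/S_2$. Since $S_2=S'$, we conclude that $P=S$ and $G=\Gamma_p$.
\end{proof}

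\end{document}
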